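# On Random Bisimulation and Full Abstraction: Every Equivalence of Stochastic λ-Terms Has a Coupling Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize contextual equivalence coinductively in the call-by-value λ-calculus with recursive types, continuous sampling and *arbitrary* Borel primitives, including exact comparison of reals. A fully abstract bisimilarity was previously known only when all primitives are continuous. Our bisimulations are sets of *random* pairs of states, and their transfer condition holds almost surely. They capture testing equivalence on every labelled Markov process with standard Borel states, whatever its labels. On a process that lets the observer reuse earlier results, they capture contextual equivalence. Although contextual equivalence need not be Borel, each of its instances has a Borel witness, in the form of an identical-until-bad proof.

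## 1. Introduction

A natural way to prove two probabilistic programs equivalent is to couple their random choices so that their outcomes stay related. For call-by-value programs with *discrete* choice this method is complete: Abramsky's applicative bisimilarity [2] coincides with contextual, logical and testing equivalence [10].

Continuous distributions upset this picture. Applicative bisimilarity remains sound [12], and Barthe, Crubillé, Dal Lago and Gavazzo [3] recover the full correspondence for a fragment whose primitives are continuous and whose programs cannot branch on a real. For the whole calculus $\Lambda_{\mathbb P}$, they show that logical and testing equivalence are unsound, and that contextual equivalence can fail to be Borel. They also note that bisimilarity based on couplings is incomplete. They leave open whether a better behaved notion exists.

We show that one does. Consider the programs

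$$\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ \lambda y.\,(y=x)\qquad\text{and}\qquad \lambda y.\,\mathsf{false}.$$

For each argument, the two functions agree almost surely. Yet almost surely there is an argument on which they disagree. A relation between values sees the second fact, whereas a context sees only the first. We therefore relate *random* values, and let the exceptional null set depend on the observer's moves. We also let these moves refer to the results obtained so far, which are stored in a *frame*.

Our main result, Theorem 5.3, holds for every countable set of Borel primitives and at every type:

> Two programs are contextually equivalent if and only if some coupling of their result distributions belongs to a random bisimulation on frames. The bisimulation and its coupling strategy can be chosen Borel. Testing equivalence, logical equivalence and event bisimilarity on frames give the same relation.

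### 1.1 Plan of the Paper and Contributions

- Section 2 recalls $\Lambda_{\mathbb P}$ and reduces contexts to finite scripts. Section 3 defines the process of frames. Both adapt known techniques.
- Section 4 introduces random bisimulations and proves that they characterize testing equivalence for arbitrary label sets (Theorem 4.4). The theorem of [3] on Feller processes is a corollary. We then construct Borel witnesses (Theorems 4.7 and 4.9).
- Section 5 proves full abstraction.
- Section 6 proves some equations with the method, including the one above. It also shows that neither the applicative process nor ordinary state bisimilarity would have sufficed.

## 2. The Calculus and Its Observers

For a standard Borel space $X$, let $\Delta(X)$ be the standard Borel space of sub-probability measures on $X$, and let $\|\mu\|$ be the mass of $\mu$. A *kernel* $k:X\rightsquigarrow Y$ is a Borel map $X\to\Delta(Y)$. We write $\mu\otimes k$ for the measure $\mu(dx)\,k(x)(dy)$, and $\mu k$ for its second marginal. A *coupling* of $\mu$ and $\nu$ is a measure with these two marginals. Lebesgue measure on $[0,1]$ is denoted by $\mathrm{Leb}$.

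### 2.1 Syntax and Semantics

We use the calculus of [3], with its standard typing rules:

$$
\begin{aligned}
\sigma&::=\alpha\mid \mathsf{real}\mid \textstyle\sum_{i\in I}\sigma_i\mid\sigma\to\sigma\mid\mu\alpha.\sigma\\
V&::=x\mid r\mid (i,V)\mid\lambda x.M\mid\mathsf{fold}\,V\\
M&::=V\mid\mathsf{sample}\mid f(V,\dots,V)\mid VV\mid\mathsf{unfold}\,V\\
&\qquad\mid\mathsf{let}\ x=M\ \mathsf{in}\ M\mid\mathsf{case}\ V\ \{(i,x)\to M_i\}.
\end{aligned}
$$

Sums are finite and $r\in\mathbb R$. The symbol $f$ ranges over the Boolean tests $=$ and $<$, and over a *signature*, which is a countable set of Borel functions $\mathbb R^n\to\mathbb R$ containing arithmetic. The type $\mathsf{void}$ is the empty sum, and $\mathsf{unit}=\mathsf{void}\to\mathsf{void}$. The Booleans are the two injections of a fixed value $\star:\mathsf{unit}$. Recursive types provide a closed divergent term $\Omega$ at each type.

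Evaluation contexts are $E::=[\,]\mid\mathsf{let}\ x=E\ \mathsf{in}\ M$. The following *pure steps* apply inside any $E$, also to open terms:

$$
\begin{aligned}
(\lambda x.M)V&\to M[V/x], &\mathsf{let}\ x=V\ \mathsf{in}\ M&\to M[V/x],\\
\mathsf{unfold}(\mathsf{fold}\,V)&\to V, &\mathsf{case}\ (j,V)\ \{(i,x)\to M_i\}&\to M_j[V/x].
\end{aligned}
$$

In addition, $f(\vec r)$ steps to its value, and $\mathsf{sample}$ steps to the next entry of a *tape* in $[0,1]^{\mathbb N}$. For closed $M$, let $[\![M]\!]$ be the law of its result when the entries are independent and uniform. Its termination probability is $\mathsf P(M)=\|[\![M]\!]\|$.

We rely on the following standard facts [3, 7]. Terms form a standard Borel space, being a countable union of copies of spaces $\mathbb R^n$. Substitution is Borel. The map $[\![-]\!]$ is a kernel, agrees with the monadic semantics, and satisfies

$$[\![E[M]]\!]=\int[\![E[V]]\!]\;[\![M]\!](dV).$$

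### 2.2 Contextual Equivalence

Closed terms $M,N:\sigma$ are *contextually equivalent*, written $M\equiv N$, if $[\![C[M]]\!]=[\![C[N]]\!]$ for all closed contexts $C$ of type $\mathsf{real}$. We may assume that holes occur in term position, since a closed value can first be bound by a $\mathsf{let}$. The next lemma is the usual CIU theorem [23, 30].

**Lemma 2.1.** *$M\equiv N$ if and only if $\mathsf P(\mathsf{let}\ x=M\ \mathsf{in}\ K)=\mathsf P(\mathsf{let}\ x=N\ \mathsf{in}\ K)$ for all terms $K$ over $x:\sigma$.*

*Proof.* For necessity, follow $K$ by returning $0$.

For sufficiency, the hypothesis gives $\mathsf P(E[M])=\mathsf P(E[N])$ for all closed $E$. Let $\mathsf P_n$ be the probability of terminating within $n$ steps. We prove $\mathsf P_n(D[M])\le\mathsf P(D[N])$ for closed contexts $D$ with any number of holes, by induction on $n$ and then on the number of holes.

If $D$ is a value, both sides are $1$. If its next step does not involve evaluating a hole, both terms take that step. We then use the induction hypothesis, integrating over the sampled real if there is one.

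Otherwise a hole is in evaluation position. Fill that hole with $M$ to obtain $D'$. Then $\mathsf P_n(D[M])=\mathsf P_n(D'[M])\le\mathsf P(D'[N])$. Moreover $D'[N]=E[M]$ and $D[N]=E[N]$ for some $E$, which proves the inequality.

By symmetry, $\mathsf P(D[M])=\mathsf P(D[N])$. Taking $D$ to be $\mathsf{let}\ z=C\ \mathsf{in}\ \mathsf{if}\ z<q\ \mathsf{then}\ 0\ \mathsf{else}\ \Omega$, for every $q$, yields $[\![C[M]]\!]=[\![C[N]]\!]$. ∎

### 2.3 Finite Observers

**Definition 2.2.** *Recipes* $A$, *commands* $c$ and *scripts* $T$ are the well-typed expressions generated by

$$
\begin{aligned}
A&::=x\mid r\mid(i,A)\mid\mathsf{fold}\,A\mid\lambda x.T\\
c&::=x\,A\mid f(A,\dots,A)\mid\mathsf{unfold}\,x\\
T&::=A\mid\Omega\mid\mathsf{let}\ z=\mathsf{sample}\ \mathsf{in}\ T\mid\mathsf{let}\ z=c\ \mathsf{in}\ T\mid\mathsf{case}\ x\ \{(i,z)\to T_i\}.
\end{aligned}
$$

Their *depth* is the maximal nesting of $\lambda$, with $\Omega$ treated as an atom.

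Scripts are finite approximants of eager normal form trees [21]. Apart from $\Omega$, they contain no β-redex.

**Proposition 2.3.** *For every term $K$ over $\Gamma$ there are scripts $K^n$ over $\Gamma$ such that $\mathsf P(K^n[\theta])\to\mathsf P(K[\theta])$ for every substitution $\theta$ of closed values for $\Gamma$.*

*Proof.* A well-typed open term $K$ that is not a value has exactly one of three forms:

1. $K\to K'$ by a pure step;
2. $K=E[c]$, where $c$ is $\mathsf{sample}$, $f(\vec U)$, $x\,U$ or $\mathsf{unfold}\,x$, with $U,\vec U$ values;
3. $K=E[\mathsf{case}\ x\ \{(i,z)\to L_i\}]$.

We define $K^n$ by recursion on $n$ and then on size. On values, $(-)^n$ fixes variables and constants, commutes with injections and $\mathsf{fold}$, and sends $\lambda y.L$ to $\lambda y.L^n$. On other terms $K^0=\Omega$, and in the three cases $K^{n+1}$ is respectively

$$(K')^n,\qquad \mathsf{let}\ z=c^n\ \mathsf{in}\ (E[z])^n,\qquad \mathsf{case}\ x\ \{(i,z)\to(E[L_i])^n\}.$$

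Here $z$ is fresh, and $c^n$ applies $(-)^n$ to the argument values of $c$. We also put $K^\infty=K$ and $\infty-1=\infty$.

For $m\in\mathbb N$, let $\lhd_m$ be the least relation on closed values that relates each real to itself, is preserved by injections and $\mathsf{fold}$, and satisfies

$$(\lambda y.L)[\rho]\ \lhd_m\ (\lambda y.L^k)[\rho']\qquad\text{whenever } m\le k\le\infty\text{ and }\rho\lhd_m\rho'\text{ pointwise}.$$

These relations are reflexive and decrease with $m$. By induction on a value $U$, if $\theta\lhd_m\theta'$ and $n\ge m$, then $U[\theta]\lhd_m U^n[\theta']$.

Let $\theta\lhd_m\theta'$ and $m\le n\le\infty$. We claim the following for every tape, the two runs reading the same entries.

- **(a)** If $K[\theta]$ reaches a value $V$ in $j\le m$ steps, then $K^n[\theta']$ reaches some $V'$ with $V\lhd_{m-j}V'$.
- **(b)** If $m=0$ and $K^n[\theta']$ reaches a value $V'$, then $K[\theta]$ reaches some $V\lhd_0V'$.

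We prove (a) by induction on $j$. The case of values was just noted. Otherwise $n\ge m\ge j\ge1$.

In form 1, apply the induction hypothesis to $K'$ with $m-1$ and $n-1$. In form 3, $\theta(x)$ and $\theta'(x)$ have the same tag $i$ and related contents, so we do the same with $E[L_i]$.

In form 2, the left run evaluates $c[\theta]$ to a value $W$ in $j_1\ge1$ steps, and the right run begins with $c^{n-1}[\theta']$. The latter reaches some $W'$ with $W\lhd_{m-j_1}W'$. This is immediate for sampling, primitives and unfolding. For $c=x\,U$, write $\theta(x)=(\lambda y.L)[\rho]$ and $\theta'(x)=(\lambda y.L^k)[\rho']$ as in the definition of $\lhd_m$. The two arguments are related by $\lhd_{m-1}$, so after one β-step the induction hypothesis applies to $L$. Finally, apply it to $E[z]$, with $z$ bound to $W$ and $W'$ and with indices $m-j_1$ and $n-1$.

Claim (b) follows by the same cases with all relations equal to $\lhd_0$. The induction is now on the length of the right run and then on $n$. A non-value $K$ cannot have $n=0$, because $\Omega$ diverges. In form 1 with finite $n$, the index $n$ decreases. Every other appeal to the hypothesis concerns a shorter run.

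Now take $\theta'=\theta$. If $K[\theta]$ halts on a tape, then so does $K^n[\theta]$ for all large $n$. Otherwise no $K^n[\theta]$ halts on it. Dominated convergence concludes the proof. ∎

## 3. On Labelled Markov Processes and Frames

### 3.1 The Classical Equivalences

A *labelled Markov process* (LMP) consists of a standard Borel space $S$, a set $\mathcal A$ of labels, and kernels $h_a:S\rightsquigarrow S$ for $a\in\mathcal A$. We call it *Borel* if $\mathcal A$ is standard Borel and $(a,s)\mapsto h_a(s)$ is Borel.

*Tests* are given by $\tau::=\omega\mid\tau\wedge\tau\mid a\cdot\tau$. Their success probabilities are

$$\Pr\nolimits_\omega=1,\qquad \Pr\nolimits_{\tau\wedge\tau'}=\Pr\nolimits_\tau\Pr\nolimits_{\tau'},\qquad \Pr\nolimits_{a\cdot\tau}(s)=\int\Pr\nolimits_\tau\,dh_a(s).$$

We recall four equivalences.

- $s\sim_{\rm test}t$ if all tests have the same success probability at $s$ and $t$.
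- $s\sim_{\rm logic}t$ if they satisfy the same formulas built from $\top$, $\wedge$ and $\langle a\rangle_q$, for rational $q$. A state $s$ satisfies $\langle a\rangle_q\varphi$ when $h_a(s)$ gives mass greater than $q$ to $\varphi$.
- $s\sim_{\rm event}t$ if they are not separated by some sub-σ-algebra for which all $h_a$ remain kernels.
- $s\sim_{\rm state}t$ if they are related by a *state bisimulation*. This is an equivalence $R$ such that $u\mathrel Rv$ implies $h_a(u)(X)=h_a(v)(X)$ for all $a$ and all $R$-closed Borel sets $X$.

**Theorem 3.1** ([14, 29], see [3, Section 3]). *On every LMP, ${\sim_{\rm state}}\subseteq{\sim_{\rm event}}={\sim_{\rm logic}}={\sim_{\rm test}}$.*

With uncountably many labels, the inclusion can be strict [8].

### 3.2 An LMP of Frames

For $\Gamma=(z_1:\sigma_1,\dots,z_n:\sigma_n)$, a *$\Gamma$-frame* is a tuple $s$ of closed values of these types, tagged with $\Gamma$. We use $s$ as a substitution, and write $s\cdot V$ for its extension by $V$.

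**Definition 3.2.** The states of the LMP $\mathcal F$ are the closed typed terms and the frames. There are three kinds of labels.

- The label $\mathsf{eval}$ takes a term $M$ to the one-entry frame $(V)$, with $V$ drawn from $[\![M]\!]$.
- For a command $c$ over $\Gamma$, the label $(\Gamma,c)$ takes a $\Gamma$-frame $s$ to $s\cdot V$, with $V$ drawn from $[\![c[s]]\!]$.
- For a variable $z$ of sum type in $\Gamma$ and a tag $i$, the label $(\Gamma,z,i)$ takes a $\Gamma$-frame $s$ to $s\cdot V$ if $s(z)=(i,V)$.

All other transitions are zero. The *depth* of $(\Gamma,c)$ is that of $c$, and the other labels have depth $0$.

The labels form a countable union of spaces $\mathbb R^n$, so $\mathcal F$ is a Borel LMP. A fixed sequence of labels already describes an adaptive observer, because recipes can mention earlier results.

## 4. Random Pairs in Place of Relations

### 4.1 Random Bisimulations

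Fix an LMP. A *random pair* is a measure $\pi\in\Delta(S^2)$. A measure on a square $Y^2$ *respects* a function $f$ on $Y$ if $f(y)=f(y')$ almost everywhere.

**Definition 4.1.** An *answer* to a label $a$ at $\pi$ is a kernel $k:S^2\rightsquigarrow S^2$ such that

$$k(s,t)\text{ is a coupling of }h_a(s)\text{ and }h_a(t)\quad\text{for $\pi$-almost every }(s,t).$$

A set $\mathcal B$ of random pairs *matches* $a$ if each $\pi\in\mathcal B$ has an answer $k$ to $a$ with $\pi k\in\mathcal B$. It is a *random bisimulation* if it matches every label. We write $s\sim_{\rm rand}t$ if $\delta_{(s,t)}$ belongs to a random bisimulation.

No measurability is required of $\mathcal B$. Unions of random bisimulations are random bisimulations, so there is a largest one.

**Lemma 4.2.** *Let $k$ be an answer to $a$ at $\pi$. If $\pi k$ respects a bounded Borel function $f$, then $\pi$ respects $s\mapsto\int f\,dh_a(s)$.*

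*Proof.* For $\pi$-almost every $(s,t)$, the measure $k(s,t)$ respects $f$ and has marginals $h_a(s)$ and $h_a(t)$. ∎

### 4.2 Random Bisimilarity Is Testing Equivalence

**Lemma 4.3.** *Let $Y$ be standard Borel and $\mu,\nu\in\Delta(Y)$. Let $F$ be a set of Borel functions $Y\to[0,1]$ that contains $1$ and is closed under products. If $\int f\,d\mu=\int f\,d\nu$ for all $f\in F$, then a single coupling of $\mu$ and $\nu$ respects every $f\in F$.*

*Proof.* Since $L^1(\mu+\nu)$ is separable, $F$ has a sequence $(f_n)$ that is dense in it for the $L^1$ norm. Put $\phi=(f_n)_n:Y\to[0,1]^{\mathbb N}$. The measures $\phi_*\mu$ and $\phi_*\nu$ agree on monomials in the coordinates. By the Stone–Weierstrass theorem they are the same measure $\eta$.

Disintegrate $\mu=\int\mu_z\,\eta(dz)$ and $\nu=\int\nu_z\,\eta(dz)$, where for almost every $z$ the probability measures $\mu_z,\nu_z$ are concentrated on $\phi^{-1}(z)$. The coupling $\gamma=\int\mu_z\otimes\nu_z\,\eta(dz)$ respects each $f_n$. For $f\in F$ it follows that

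$$\int|f(y)-f(y')|\,d\gamma\le\inf_n\|f-f_n\|_{L^1(\mu+\nu)}=0.\qquad∎$$

Let $\mathcal T$ be the set of random pairs that respect $\Pr_\tau$ for every test $\tau$.

**Theorem 4.4.** *On every LMP, $\mathcal T$ is the largest random bisimulation. Consequently*

$${\sim_{\rm rand}}={\sim_{\rm test}}={\sim_{\rm logic}}={\sim_{\rm event}}.$$

*Proof.* Every random bisimulation is contained in $\mathcal T$, by induction on tests and Lemma 4.2.

Conversely, take $\pi\in\mathcal T$ and a label $a$. On $Y=S^2\times S$, with points $(p,u)$ and $p=(p_1,p_2)$, consider

$$\mu_{\pi,a}=\pi(dp)\,h_a(p_1)(du),\qquad \nu_{\pi,a}=\pi(dp)\,h_a(p_2)(du).$$

Call a coupling of these measures *good* if it respects $(p,u)\mapsto p$ and each function $(p,u)\mapsto\Pr_\tau(u)$.

The functions $1_B(p)\Pr_\tau(u)$, for Borel $B\subseteq S^2$, contain $1$ and are closed under products. Their integrals under the two measures are

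$$\int_B\Pr\nolimits_{a\cdot\tau}(p_1)\,d\pi\qquad\text{and}\qquad\int_B\Pr\nolimits_{a\cdot\tau}(p_2)\,d\pi,$$

which are equal because $\pi\in\mathcal T$. Lemma 4.3 gives a coupling $\gamma$ that respects all these functions. It is good, since countably many sets $B$ separate points.

Any good coupling $\gamma$ yields an answer, as follows. View it as a measure in the coordinates $(p,(u,u'))$. Its first marginal is $\|h_a(p_1)\|\,\pi(dp)$. Let $\kappa(p)$ be the conditional law of $(u,u')$ given $p$, and put

$$k(p)=\|h_a(p_1)\|\,\kappa(p).\tag{1}$$

Then $\gamma=\pi\otimes k$. If $k_1,k_2$ are the marginals of $k$, we get $\pi\otimes k_1=\mu_{\pi,a}$ and $\pi\otimes k_2=\nu_{\pi,a}$. The σ-algebra of $S$ is countably generated, so $k_i(p)=h_a(p_i)$ for $\pi$-almost every $p$. Thus $k$ is an answer. Finally, $\pi k$ is the law of $(u,u')$ under $\gamma$, and so lies in $\mathcal T$.

The displayed equalities follow by considering Dirac measures and using Theorem 3.1. ∎

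In particular, $\sim_{\rm rand}$ is transitive. We also recover the known results for countably many labels [15] and for Feller processes [3]. An LMP is *Feller* if $S$ and $\mathcal A$ are Polish and $h_a(s)$ is weakly continuous in each variable separately.

**Corollary 4.5.** *If countably many tests determine $\sim_{\rm test}$, then ${\sim_{\rm state}}={\sim_{\rm test}}$. This applies when $\mathcal A$ is countable, and when the LMP is Feller.*

*Proof.* If $s\sim_{\rm test}t$, then Theorem 4.4 gives a coupling of $h_a(s)$ and $h_a(t)$ in $\mathcal T$. By countability it is concentrated on $\sim_{\rm test}$, so its marginals agree on $\sim_{\rm test}$-closed Borel sets.

In the Feller case, each $\Pr_\tau$ is continuous, by induction on $\tau$. Moreover $\Pr_\tau(s)$ is continuous in each label occurrence of $\tau$. For a head label this is weak continuity, and for inner labels it follows by dominated convergence. Agreement on tests over a countable dense set of labels therefore extends to all tests, one occurrence at a time. ∎

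### 4.3 Borel Witnesses

The proof of Theorem 4.4 chooses countably many tests separately for each $\pi$ and $a$. We now make the answers depend measurably on both. The difficulty is that goodness quantifies over uncountably many tests and is only a coanalytic condition. We use four classical facts about standard Borel spaces.

- **(F1)** Disjoint analytic sets are separated by a Borel set [19, 14.7].
- **(F2)** If $W$ is Polish, a Borel subset of $X\times W$ with compact sections has a Borel projection to $X$ [19, 18.18].
- **(F3)** For bounded Borel $f$, the map $(x,\mu)\mapsto\int f(x,y)\,\mu(dy)$ is Borel [19, 17.25].
- **(F4)** For a Borel family $\gamma_x\in\Delta(Y\times Z)$, conditional laws of $z$ given $y$ can be chosen jointly Borel in $(x,y)$ [6, Proposition 7.27].

**Lemma 4.6.** *Let $X,Y,\Theta$ be standard Borel. Let $x\mapsto\mu_x,\nu_x\in\Delta(Y)$ and $f:\Theta\times Y\to[0,1]$ be Borel. Let $G_x$ be the set of couplings of $\mu_x$ and $\nu_x$ that respect every $f_\theta$. If all $G_x$ are nonempty, there is a Borel map $x\mapsto\gamma_x\in G_x$.*

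*Proof.* By the Borel isomorphism theorem, we may take $Y$ compact metrizable. Then $W=\Delta(Y^2)$ is compact metrizable in the weak topology, and the set $C_x$ of couplings of $\mu_x$ and $\nu_x$ is compact. Put

$$D_\theta(\gamma)=\int|f_\theta(y)-f_\theta(y')|\,d\gamma.$$

This is Borel in $(\theta,\gamma)$ by (F3). For continuous $g$ and $\gamma\in C_x$, we have

$$\Big|D_\theta(\gamma)-\int|g(y)-g(y')|\,d\gamma\Big|\le\|f_\theta-g\|_{L^1(\mu_x+\nu_x)}.$$

On $C_x$, the function $D_\theta$ is thus a uniform limit of continuous functions. Its zero set in $C_x$ is therefore compact, and so is the intersection $G_x$ of these zero sets.

For compact $L\subseteq W$, we claim that $Z(L)=\{x: G_x\cap L=\emptyset\}$ is analytic. By compactness, $x\in Z(L)$ if and only if there are $n$ and $\theta_1,\dots,\theta_n$ with

$$\{\gamma\in C_x\cap L: D_{\theta_1}(\gamma)=\dots=D_{\theta_n}(\gamma)=0\}=\emptyset.$$

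For fixed $n$, the sets on the left are the compact sections of a Borel subset of $(X\times\Theta^n)\times W$. By (F2), their emptiness is a Borel condition on $(x,\vec\theta)$. This proves the claim.

Choose a continuous surjection $e:2^{\mathbb N}\to W$. For a binary word $w$, let $L_w$ be the image of the cylinder of $w$. We construct Borel sets $X_w$ disjoint from $Z(L_w)$, starting with $X$ for the empty word.

Since $L_w=L_{w0}\cup L_{w1}$, the analytic sets $X_w\cap Z(L_{w0})$ and $X_w\cap Z(L_{w1})$ are disjoint. By (F1), some Borel set $B$ contains the second and misses the first. Put $X_{w0}=X_w\cap B$ and $X_{w1}=X_w\setminus B$.

Each $x$ follows a unique branch $\beta(x)\in2^{\mathbb N}$, and $\beta$ is Borel. Along this branch the sets $L_w$ meet $G_x$ and shrink to the point $e(\beta(x))$. As $G_x$ is closed, we can take $\gamma_x=e(\beta(x))$. ∎

**Theorem 4.7.** *In a Borel LMP, every analytic set $\mathcal P\subseteq\mathcal T$ is contained in a Borel random bisimulation $\mathcal B$ that has a Borel strategy. That is, there is a kernel*

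$$k:\mathcal B\times\mathcal A\times S^2\rightsquigarrow S^2$$

*such that each $k_{\pi,a}=k(\pi,a,-)$ is an answer to $a$ at $\pi$, and $\pi k_{\pi,a}\in\mathcal B$.*

*Proof.* Tests form a standard Borel space, namely a countable union of finite powers of $\mathcal A$. By (F3) and induction on the shape of $\tau$, the map $(\tau,s)\mapsto\Pr_\tau(s)$ is Borel. Hence $\mathcal T$ is coanalytic. By (F1), every analytic subset of $\mathcal T$ lies in a Borel subset of $\mathcal T$.

Let $\mathcal D\subseteq\mathcal T$ be Borel. Apply Lemma 4.6 with $X=\mathcal D\times\mathcal A$ and the measures $\mu_{\pi,a},\nu_{\pi,a}$. The functions are the $\Pr_\tau(u)$, together with one Borel injection of $p$ into $[0,1]$. The sets $G_{\pi,a}$ then consist of the good couplings, and are nonempty by the proof of Theorem 4.4.

We obtain a Borel choice of good couplings. By (F4) and formula (1), it gives jointly Borel answers $k_{\pi,a}$ for $\pi\in\mathcal D$. The *successors* $\pi k_{\pi,a}$ form a Borel image of $\mathcal D\times\mathcal A$, hence an analytic subset of $\mathcal T$.

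Now choose a Borel set $\mathcal B_0$ with $\mathcal P\subseteq\mathcal B_0\subseteq\mathcal T$, and define $k$ on it in this way. Given $\mathcal B_n$, choose a Borel set $\mathcal B_{n+1}\subseteq\mathcal T$ containing $\mathcal B_n$ and its successors. Extend $k$ to $\mathcal D=\mathcal B_{n+1}\setminus\mathcal B_n$. The union $\mathcal B=\bigcup_n\mathcal B_n$ has the required properties. ∎

### 4.4 Identical Until Bad

A familiar argument in cryptography refines two systems into ones that behave identically unless a bad event occurs [5]. We show that its exact form is complete.

**Definition 4.8.** An *identical-until-bad proof* for states $s_1,s_2$ of a Borel LMP consists of two Borel LMPs $g^1,g^2$ on a common space $Z$ with labels $\mathcal A$, a point $z_0\in Z$, Borel maps $\psi_1,\psi_2:Z\to S$, and a Borel set $\mathrm{Bad}\subseteq Z\times\mathcal A$, such that:

1. $\psi_i(z_0)=s_i$, and $(\psi_i)_*\,g^i_a(z)=h_a(\psi_i(z))$ for all $z,a,i$;
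2. $g^1_a(z)=g^2_a(z)$ whenever $(z,a)\notin\mathrm{Bad}$;
3. for each word $w=a_1\cdots a_n$ and label $a$, the set $\{z:(z,a)\in\mathrm{Bad}\}$ is null for $\zeta_w=\delta_{z_0}g^1_{a_1}\cdots g^1_{a_n}$.

Condition 1 says that each $\psi_i$ is a functional bisimulation, with no exceptional set.

**Theorem 4.9.** *Two states of a Borel LMP are testing equivalent if and only if they have an identical-until-bad proof.*

*Proof.* Suppose such a proof is given, and let $\Pr^i_\tau$ denote success probabilities in $g^i$. Condition 1 and induction on $\tau$ give $\Pr^i_\tau=\Pr_\tau\circ\psi_i$. A second induction shows that $\Pr^1_\tau=\Pr^2_\tau$ holds $\zeta_w$-almost everywhere for every $w$. In the case of $a\cdot\tau$, we use the hypothesis for $wa$ together with conditions 2 and 3. The empty word gives $s_1\sim_{\rm test}s_2$.

Conversely, apply Theorem 4.7 to $\mathcal P=\{\pi_0\}$, where $\pi_0=\delta_{(s_1,s_2)}$. Put

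$$Z=(\mathcal B\times S^2)\sqcup S,\qquad z_0=(\pi_0,(s_1,s_2)),\qquad \psi_i(\pi,p)=p_i.$$

On the summand $S$, let $\psi_i$ be the identity and $g^i=h$. Declare $((\pi,p),a)$ bad if $k_{\pi,a}(p)$ is not a coupling of $h_a(p_1)$ and $h_a(p_2)$. This condition is Borel. On bad pairs, let $g^i_a(\pi,p)$ be $h_a(p_i)$ on the summand $S$. Otherwise let

$$g^1_a(\pi,p)=g^2_a(\pi,p)=\delta_{\pi k_{\pi,a}}\otimes k_{\pi,a}(p).$$

Conditions 1 and 2 hold by construction. If $\zeta_w=\delta_\pi\otimes\pi$ with $\pi\in\mathcal B$, then the bad set for $a$ is $\zeta_w$-null, because $k_{\pi,a}$ is an answer. Consequently $\zeta_{wa}$ has the same form, with $\pi k_{\pi,a}$ in place of $\pi$. Condition 3 follows by induction on $w$. ∎

## 5. Full Abstraction for $\Lambda_{\mathbb P}$

It remains to connect $\mathcal F$ with contexts.

**Lemma 5.1.** *If $M\equiv N$, then $M\sim_{\rm test}N$ in $\mathcal F$.*

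*Proof.* For each test $\tau$ and each $\Gamma$, we build a term $K_\tau$ over $\Gamma$, of type $\mathsf{real}$, with $\mathsf P(K_\tau[s])=\Pr_\tau(s)$ for all $\Gamma$-frames $s$. Let $z'$ be the next frame variable.

- For $\omega$, take $0$.
- For $\tau\wedge\tau'$, take $\mathsf{let}\ \_=K_\tau\ \mathsf{in}\ K_{\tau'}$.
- For $(\Gamma,c)\cdot\tau$, take $\mathsf{let}\ z'=c\ \mathsf{in}\ K_\tau$.
- For $(\Gamma,z,i)\cdot\tau$, take a case analysis on $z$ with branch $(i,z')\to K_\tau$ and all other branches $\Omega$.
- For any other head label, take $\Omega$.

In the third and fourth clauses, $K_\tau$ is built over the extended environment.

Only $\mathsf{eval}$ is enabled on terms, and $\Pr_{\mathsf{eval}\cdot\tau}(M)=\mathsf P(\mathsf{let}\ z_1=M\ \mathsf{in}\ K_\tau)$. By Lemma 2.1, $M$ and $N$ agree on these tests, and hence on their conjunctions. ∎

We state soundness depth by depth. This gives an induction principle for programs that call their arguments, used in Example 6.2.

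**Proposition 5.2.** *Suppose $\mathcal B$ matches all labels of $\mathcal F$ of depth at most $d$. Let $\pi\in\mathcal B$ be concentrated on pairs of $\Gamma$-frames. Then $\pi$ respects $s\mapsto\mathsf P(T[s])$ for every script $T$ over $\Gamma$ of depth at most $d$.*

*Proof.* We use induction on the size of $T$, for all $\pi$ and $\Gamma$ at once. For a recipe and for $\Omega$, the function is constant.

Let $T$ be $\mathsf{let}\ z=\mathsf{sample}\ \mathsf{in}\ T'$. Each $T'[r/z]$ is a smaller script, so

$$\int_0^1\!\!\int\big|\mathsf P(T'[r/z][s])-\mathsf P(T'[r/z][t])\big|\;d\pi\,dr=0.$$

The claim follows by Fubini's theorem.

If $T$ is $\mathsf{let}\ z=c\ \mathsf{in}\ T'$ or $\mathsf{case}\ x\ \{(i,z)\to T_i\}$, then $\mathsf P(T[s])$ equals, respectively,

$$\int\mathsf P(T'[s'])\;h_{(\Gamma,c)}(s)(ds')\qquad\text{or}\qquad\sum_i\int\mathsf P(T_i[s'])\;h_{(\Gamma,x,i)}(s)(ds').$$

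For each label shown, choose an answer $k$ with $\pi k\in\mathcal B$. The measure $\pi k$ is concentrated on pairs of frames for the extended environment. It respects the integrand by the induction hypothesis, and Lemma 4.2 applies. ∎

**Theorem 5.3 (Full Abstraction).** *For every signature, and all closed terms $M,N$ of the same type, the following are equivalent.*

1. *$M\equiv N$.*
2. *Some coupling of $[\![M]\!]$ and $[\![N]\!]$, viewed as a random pair of one-entry frames, belongs to a random bisimulation on $\mathcal F$.*
3. *Some such coupling belongs to a Borel random bisimulation on $\mathcal F$ with a Borel strategy.*
4. *$M$ and $N$ have an identical-until-bad proof in $\mathcal F$.*
5. *$M$ and $N$ are related in $\mathcal F$ by one, and hence all, of $\sim_{\rm rand}$, $\sim_{\rm test}$, $\sim_{\rm logic}$ and $\sim_{\rm event}$.*

*Proof.* Lemma 5.1 and Theorem 4.4 give (1)⇒(5), and Theorem 4.9 gives (4)⇔(5). For (5)⇒(3), apply Theorem 4.7 to $\{\delta_{(M,N)}\}$ and take the successor along $\mathsf{eval}$. The implication (3)⇒(2) is trivial.

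For (2)⇒(1), let $\pi$ be the coupling and let $K$ be a term over $z_1$. By Proposition 5.2, $\pi$ respects $V\mapsto\mathsf P(K^n[V])$ for each $n$. By Proposition 2.3, it respects $V\mapsto\mathsf P(K[V])$. Integrating against $\pi$ gives

$$\mathsf P(\mathsf{let}\ z_1=M\ \mathsf{in}\ K)=\mathsf P(\mathsf{let}\ z_1=N\ \mathsf{in}\ K).$$

Lemma 2.1 concludes the proof. ∎

For some signatures $\equiv$ is not Borel [3, Section 2], so the largest random bisimulation is not Borel either. Theorem 5.3 shows that no individual proof needs a non-Borel one.

## 6. Perspectives on the Method

### 6.1 Three Equations

Each example compares $\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ V_x$ with $\mathsf{let}\ x=\mathsf{sample}\ \mathsf{in}\ W_x$, for two functions $V_x$ and $W_x$. Call the reals, the two Booleans and $\star$ *data*. Let $\mathcal S$ be the set of laws of

$$\big((V_x,\vec d\,),\ (W_x,\vec d\,)\big),$$

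where $\vec d$ is a tuple of data of fixed types, and the law of $(x,\vec d\,)$ is at most $\mathrm{Leb}\otimes\rho$ for some finite measure $\rho$. Taking $\vec d$ empty gives a coupling of the two programs.

An enabled label that does not apply $z_1$ acts on $\vec d$ alone. (The value $\star$ cannot be applied, since no recipe over these frames has type $\mathsf{void}$.) The set $\mathcal S$ matches such a label by appending the same datum on both sides. Moreover, a recipe of type $\mathsf{real}$ is a constant or an entry of $\vec d$. By the bound on the law, its value almost surely differs from $x$.

**Example 6.1 (Privacy).** Let $V_x=\lambda y.\,(y=x)$ and $W_x=\lambda y.\,\mathsf{false}$. For each real recipe, the two applications almost surely return the same Boolean. Appending it preserves the bound, with $\rho$ replaced by its product with counting measure on the Booleans. So $\mathcal S$ is a random bisimulation, and the programs are equivalent for every signature. In [3] this equation is obtained through quasi-Borel domains.

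The same proof applies to $V_x=\lambda y.\,(x<y)$ and $W_x=\lambda y.\,\mathsf{not}(y<x)$.

**Example 6.2 (Secret sharing through a callback).** Let $\boxplus$ be addition modulo $1$. At type $((\mathsf{real}\to\mathsf{real})+\mathsf{real})\to\mathsf{real}$, put

$$
V_x=\lambda u.\ \mathsf{case}\ u\ \left\{\begin{aligned}(1,g)&\to\mathsf{let}\ r=\mathsf{sample}\ \mathsf{in}\ \mathsf{let}\ \_=g\,r\ \mathsf{in}\ r\boxplus x\\(2,y)&\to\mathsf{if}\ y=x\ \mathsf{then}\ 1\ \mathsf{else}\ 0\end{aligned}\right\}.
$$

Let $W_x$ be the same function with second branch $0$. The observer receives both shares of $x$: one inside the callback and one as the result. A mutable cell would let it combine them. We show that a context of $\Lambda_{\mathbb P}$ cannot.

We prove by induction on $d$ that $\mathcal S$ matches all labels of depth at most $d$. A command $z_1(2,A)$ almost surely returns $0$ on both sides. The remaining commands have the form $z_1(1,\lambda z.T)$, with $T$ of depth less than $d$. On a frame $s$, the result has law

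$$\int_0^1\mathsf P(T[r/z][s])\;\delta_{r\boxplus x}\;dr.$$

By the induction hypothesis, Proposition 5.2 and Fubini's theorem, this law is almost surely the same on both sides. We append the same result to both frames. The weight is at most $1$, and $r\boxplus x$ is uniform for every $x$. The new law is therefore at most $\mathrm{Leb}\otimes\rho\otimes\mathrm{Leb}$, so the successor lies in $\mathcal S$.

**Example 6.3 (A one-way function).** Take the signature consisting of $+,-,\times,\div$, with $r\div0=0$, and the indicator function of $\le$. Put

$$V_x=\lambda y.\ \mathsf{if}\ y^3=x\ \mathsf{then}\ 2\ \mathsf{else}\ x,\qquad W_x=\lambda y.\,x.$$

Here $x$ is public, so we change the condition defining $\mathcal S$. We require that the law of $x$ be at most $\mathrm{Leb}$, and that the real entries of $\vec d$ lie almost surely in $F(x)$, for some countable subfield $F\subseteq\mathbb R$ depending on the random pair.

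Given a label, enlarge $F$ by its constants. The primitives preserve $F(x)$. Almost every $x$ is transcendental over $F$, and then $x$ has no cube root in $F(x)$, by comparing degrees. Hence each application almost surely returns $x$ on both sides. We obtain a random bisimulation, and the programs are equivalent.

If the cube root is added to the signature, they are separated by the context

$$\mathsf{let}\ g=[\,]\ \mathsf{in}\ \mathsf{let}\ v=g\,2\ \mathsf{in}\ g(\sqrt[3]{v}).$$

The equation is thus out of reach of any model that stays adequate when the cube root is added, such as quasi-Borel domains [28].

### 6.2 Why Both Changes Are Made

In the *applicative* LMP of [3], a state is a single term or value. Its labels check types, evaluate terms, inspect data and pass closed arguments.

A *stable fragment* of an LMP is a Borel set of states that no transition leaves, together with the labels enabled on it and their transitions. Call a notion of equivalence *local* if its verdict on two states of a stable fragment depends only on that fragment. Testing equivalence is local, and hence so is random bisimilarity.

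**Proposition 6.4.**

1. *No local notion of equivalence is fully abstract on the applicative LMP for all signatures.*
2. *For every signature, state bisimilarity on $\mathcal F$ distinguishes some contextually equivalent programs.*

*Proof.* (1) Take the two programs of Example 6.3, the values $V_x$ and $W_x$, their applications to reals, and the reals. They form a stable fragment, on which the only enabled argument labels are real constants. Adding the cube root leaves this fragment unchanged, but changes whether the programs are contextually equivalent.

(2) Take the second pair of programs in Example 6.1. Let $b(s,r)$ be the success probability at $s$ of the test that applies the single entry of a frame of type $\mathsf{real}\to\mathsf{bool}$ to $r$ and checks for $\mathsf{true}$. Put

$$\ell(s)=\inf\big(\{2\}\cup\{q\in\mathbb Q\cap[0,2]:b(s,q)=1\}\big),\qquad X=\{s:b(s,\ell(s))=0\}.$$

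The set $X$ is Borel and closed under $\sim_{\rm test}$. By Theorem 3.1 it is closed under every state bisimulation. On both $(V_x)$ and $(W_x)$ we have $\ell=x$, so $(V_x)\in X$ and $(W_x)\notin X$. After $\mathsf{eval}$, the two programs give $X$ masses $1$ and $0$. ∎

## 7. Related Work

The closest works are those of Dal Lago and Gavazzo [12] and Barthe et al. [3], discussed in the introduction. Wand et al. [30] prove CIU equivalence and a biorthogonal logical relation fully abstract for a language with continuous sampling and scoring. Both quantify over continuations, and neither produces a coupling. Kammar, Katsumata and Saville [18] construct fully abstract models of effectful calculi without recursion. The privacy equation comes from the ν-calculus of Pitts and Stark [24], and Sabok et al. [25] established its probabilistic form.

Frames and recipes come from the applied π-calculus [1] and from environmental bisimulation [27], which Madiot, Pous and Sangiorgi [22] present through first-order transition systems. For discrete probability, Sangiorgi and Vignudelli [26] give fully abstract environmental bisimulations on formal sums, and Crubillé and Dal Lago [11] use a Markov chain of tuples. The process $\mathcal F$ is a continuous counterpart of these constructions. What we add is the passage from agreement on uncountably many tests to step-by-step couplings, and their Borel choice.

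Recovering a law from conjunctions of tests is an idea from the testing theory of LMPs [29]. Lemma 4.3 combines it with the conditionally independent product, which also underlies Edalat's semipullbacks [16]. Danos et al. [13] consider bisimulation modulo a fixed ideal of negligible sets, whereas our null sets vary with the labels played. An unlabelled relative of Theorem 4.4 is due to Bartl, Beiglböck and Pammer [4], who characterize the adapted distributions of Hoover and Keisler [17] by bicausal transport.

Lanzenberger and Maurer [20] prove a coupling theorem for discrete interactive systems, where selection problems do not arise. The separation argument in Lemma 4.6 follows a classical pattern in descriptive set theory [19]. Clerico [9] obtains Borel selectors under coanalytic constraints in a different, finite-dimensional problem.

## 8. Conclusion

Coinductive, logical, testing and contextual equivalence agree for the whole stochastic λ-calculus, once observers keep frames and bisimulations relate random states. No continuity is needed, and every equivalence has a Borel coupling proof.

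Our bisimilarity is environmental: the two sides receive the same recipe, which may denote different values. Proposition 6.4 shows that no local notion on the applicative LMP can replace it. We have not treated unbounded scoring. Lemma 4.3 uses the fact that bounded random variables are determined by their moments, and this fails for unbounded weights.
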